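\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vac}{|\Omega\rangle\langle\Omega|}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[A short proof of static pair creation]{Static Pair Creation in Strong Fields:\\ a Short Proof with a Linear Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
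\maketitle

\begin{abstract}
In the reduced Hartree-Fock approximation of Quantum Electrodynamics, Sabin showed that the vacuum polarized by an external charge of large strength $Z$ contains particles with probability at least $1-\exp(-\kappa Z^{2/3})$. We give a short and elementary proof. It yields the better bound $1-\exp(-\kappa Z)$, under the same assumptions and with explicit constants. We relate the probability to the mean number of particles by looking at electrons and positrons separately. We then estimate this number using a simple trial state and a completion of the square.
\end{abstract}

\tableofcontents

\section*{Introduction}

The idea that a strong electric field can draw electron-positron pairs out of the vacuum goes back to Dirac's hole theory \cite{Dirac} and to the computations of Sauter \cite{Sauter}, Heisenberg and Euler \cite{HE}, and Schwinger \cite{Schwinger}. The mathematical question has two versions. In the \emph{dynamical} one, the field is switched on and off, and one looks for the particles left behind. In the \emph{static} one, the field is fixed, and one asks whether the ground state contains particles. For non-interacting electrons, Klaus and Scharf \cite{KS} linked static pair creation to the passage of an eigenvalue of the Dirac operator through zero. The dynamical problem was treated by Nenciu \cite{Nenciu} and by Pickl and D\"urr \cite{PD}.

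Interactions can be included through the mean-field model of Chaix and Iracane \cite{CI}, whose mathematical theory is due to Gravejat, Hainzl, Lewin, S\'er\'e and Solovej \cite{HLS05,HLSo,HLS09,GLS}. The Dirac operator then depends on the state, and its eigenvalues are hard to follow. Sabin \cite{Sabin} avoided them by an energy argument. For the model without exchange term, and an external density $Z\nu$ with $\int\nu\neq0$, he proved that the probability of pair creation is at least $1-\exp(-\kappa Z^{2/3})$ for large $Z$. We know of no other proof of this theorem. The later article \cite{Sabin2} concerns a different regime, that of weak coupling.

Here we give a simpler proof, which also replaces $Z^{2/3}$ by $Z$. We keep the plan of \cite{Sabin}: a trial state shows that the ground state energy is very negative, so the ground state has many particles on average, so its overlap with the free vacuum is small. Each of the three steps is done differently.

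\begin{itemize}
\item The trial state of \cite{Sabin} is built from wave packets and an explicit diagonalization of the Dirac operator, and it produces several spinor error terms. Ours is a multiple of the characteristic function of a ball, compressed to a spectral subspace. Its density is a convolution with a non-negative function, and there are no spinor error terms.
\item To count the particles, we keep the Coulomb repulsion, which is dropped at this step in \cite{Sabin}, and we complete a square in Fourier space. This is the source of the improved exponent.
\item The overlap is estimated in \cite{Sabin} for general mixed states with pairing, by Bogoliubov transformations, infinite tensor products and an interpolation between two bounds. We need none of these. In the polarized vacuum, pairing only couples electrons to positrons. Each species alone has independent occupation numbers, and it suffices to look at the more abundant one.
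\end{itemize}

The tools are classical. Independence of occupation numbers in the absence of pairing is a basic fact about free fermions and determinantal processes \cite{HKPV}, and it also appears in \cite[Section 2.3]{Sabin}. Our trial state is a variant of the coherent state construction \cite{Lieb}. The use of the repulsion to absorb the long-range part of the attraction is familiar from Thomas-Fermi theory \cite{LS}, and it underlies the lower bound on the ground state energy in \cite[Section 3.2]{Sabin}.

Section \ref{sec:model} describes the model and states the theorem. Section \ref{sec:qf} bounds the overlap with the free vacuum, Section \ref{sec:energy} contains the energy estimates, and Section \ref{sec:proof} concludes. Appendix \ref{app}, which is not needed for the proof, compares our constants with those of \cite{Sabin}.

\section{The probability of pair creation and the main estimate}\label{sec:model}

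\subsection{Definition of the probability}

Fix a cut-off $\Lambda>0$. Let $\gH_\Lambda$ be the space of functions in $L^2(\R^3,\C^4)$ whose Fourier transform is supported in $\{|p|\le\Lambda\}$. The Fourier transform is taken to be unitary. The free Dirac operator $D^0$ acts on $\gH_\Lambda$ as the Fourier multiplier $\boldsymbol\alpha\cdot p+\beta$. This Hermitian $4\times4$ matrix has the eigenvalues $\pm\sqrt{1+|p|^2}$, each with multiplicity two. We write $P^0_\pm$ for the positive and negative spectral projections of $D^0$. Operators on $\gH_\Lambda$ are extended by zero to $L^2(\R^3,\C^4)$.

Let $\cF_0$ be the Fock space of electrons and positrons, with vacuum vector $\Omega$. The field operators $\psi(f)$, $f\in\gH_\Lambda$, satisfy the canonical anticommutation relations (CAR) on $\cF_0$. The operator $\psi(f)$ annihilates an electron when $f\in P^0_+\gH_\Lambda$, and it creates a positron when $f\in P^0_-\gH_\Lambda$. In particular,
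\begin{equation}\label{eq:vacuum}
\psi(f)\Omega=0\quad\text{for } f\in P^0_+\gH_\Lambda,\qquad
\psi^*(f)\Omega=0\quad\text{for } f\in P^0_-\gH_\Lambda .
\end{equation}
As in \cite{Nenciu,Sabin}, the probability of pair creation in a state $\omega$ on $\cF_0$ is
\[
\boxed{\;p(\omega):=1-\omega(\vac).\;}
\]

\subsection{The polarized vacuum in the reduced BDF model}

For an operator $Q$ on $\gH_\Lambda$, put $Q_{\epsilon\epsilon'}:=P^0_\epsilon QP^0_{\epsilon'}$. The admissible states of the Bogoliubov-Dirac-Fock (BDF) model are described by the set
\[
\cK:=\left\{Q=Q^*:\ -P^0_-\le Q\le P^0_+,\quad Q_{++}\text{ and }Q_{--}\text{ are trace class}\right\}.
\]
The mean number of electrons and positrons is
\[
N(Q):=\tr(Q_{++}-Q_{--}).
\]
Expanding $(P^0_-+Q)^2\le P^0_-+Q$ gives $Q^2\le Q_{++}-Q_{--}$. Hence we have the well-known inequality
\begin{equation}\label{eq:HS}
\tr Q^2\le N(Q).
\end{equation}
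Each $Q\in\cK$ defines a normal quasi-free state $\omega_Q$ on $\cF_0$ with density matrix $P^0_-+Q$ and zero pairing matrix (see \cite{BBHS} or \cite[Section 2.6]{Sabin}). We only use its defining property, Wick's formula:
\begin{equation}\label{eq:wick}
\omega_Q\big(\psi^*(f_1)\cdots\psi^*(f_J)\psi(f_J)\cdots\psi(f_1)\big)
=\det\big(\langle f_i,(P^0_-+Q)f_j\rangle\big)_{1\le i,j\le J}.
\end{equation}

The density of $Q$ is $\rho_Q(x):=\tr_{\C^4}Q(x,x)$. In terms of the kernel $\widehat Q$ of $Q$ in Fourier space,
\begin{equation}\label{eq:density}
\widehat{\rho_Q}(k)=(2\pi)^{-3/2}\int_{|p|\le\Lambda}\tr_{\C^4}\widehat Q(p+k,p)\dd p .
\end{equation}
The Coulomb inner product\footnote{The factor $4\pi$ is absent from the definition in \cite{Sabin} but present in the computations there. Removing it only rescales $\alpha$.} is
\[
D(f,g):=4\pi\int_{\R^3}\frac{\widehat f(k)\overline{\widehat g(k)}}{|k|^2}\dd k ,
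\]
which is the Fourier form of $\iint f(x)\overline{g(y)}\,|x-y|^{-1}\dd x\dd y$. The Coulomb space $\cC$ is defined by the finiteness of $\|f\|_\cC^2:=D(f,f)$. Given a coupling constant $\alpha>0$, a real density $\nu\in\cC$ and $Z>0$, the reduced BDF energy is
\[
\cE^{Z\nu}(Q):=\tr\big(|D^0|(Q_{++}-Q_{--})\big)-\alpha ZD(\rho_Q,\nu)+\frac\alpha2D(\rho_Q,\rho_Q).
\]
The first term, the kinetic energy, lies between $0$ and $\sqrt{1+\Lambda^2}\,N(Q)$.

The energy is finite on $\cK$ and attains its infimum $E(Z)$ there \cite{HLS09,GLS}. A \emph{polarized vacuum} is a state $\omega_Q$ with $Q$ a minimizer, and we write $p_Z:=p(\omega_Q)$. Minimizers need not be unique, and $\omega_Q$ need not be pure. The following theorem holds for all of them.

\begin{theorem}\label{th:main}
Let $\alpha>0$ and $\Lambda>0$. Let $\nu\in\cC$ be real, with $(1+|x|)\nu\in L^1(\R^3)$ and $q:=\int\nu\neq0$. Set $\ell:=|q|^{-1}\int|x||\nu(x)|\dd x$ and
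\begin{equation}\label{eq:constants}
Z_1:=\frac1{|q|}\max\left\{\frac15,\ (3\Lambda\ell)^3,\ \Big(\frac{100\sqrt{1+\Lambda^2}}{\alpha\Lambda}\Big)^{3/2}\right\},
\qquad
\kappa:=\frac{10^{-9}}{2}\,\frac{|q|^5}{\|\nu\|_{L^1}^4}.
\end{equation}
Then, for every $Z\ge Z_1$ and every polarized vacuum,
\begin{equation}\label{eq:main}
\boxed{\;p_Z\ge1-e^{-\kappa Z}.\;}
\end{equation}
In particular, $p_Z\ge1-e^{-\kappa_0Z^{2/3}}$ for all $Z\ge Z_1$, with $\kappa_0:=\kappa Z_1^{1/3}$.
\end{theorem}

\begin{remark}
The last sentence is the estimate of \cite[Theorem 1]{Sabin}. As there, the threshold depends only on $\Lambda$, $\alpha$, $|q|$ and $\int|x||\nu|$, and it grows like $\alpha^{-3/2}$ as $\alpha\to0$. In Appendix \ref{app} we recover the particular value of the exponent given in \cite{Sabin}. Our numerical constants are not optimized, and we do not claim that the rate in \eqref{eq:main} is sharp.
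\end{remark}

\subsection{Outline of the proof}

The theorem follows from three independent inequalities. For all $Q\in\cK$ we prove
\[
\omega_Q(\vac)\le e^{-N(Q)/2}
\qquad\text{and}\qquad
\cE^{Z\nu}(Q)\gtrsim-Z^{4/3}N(Q)^{1/3}.
\]
A trial state gives $E(Z)\lesssim-Z^{5/3}$. By the last two inequalities, a minimizer has $N(Q)\gtrsim Z$, and the first one concludes.

\section{On the vacuum expectation of quasi-free states}\label{sec:qf}

\begin{proposition}[Vacuum Expectation]\label{prop:vac}
For every $Q\in\cK$,
\[
\boxed{\;\omega_Q(\vac)\le e^{-N(Q)/2}.\;}
\]
\end{proposition}

\begin{proof}
Choose the sign $\pm$ so that $\tr(\pm Q_{\pm\pm})\ge N(Q)/2$. Let $(f_j)_{j\ge1}$ be an orthonormal basis of $P^0_\pm\gH_\Lambda$ made of eigenvectors of $\pm Q_{\pm\pm}$, with eigenvalues $\lambda_j\in[0,1]$.

By the CAR, the operators $\psi^*(f_j)\psi(f_j)$ are commuting orthogonal projections. The matrix $\langle f_i,(P^0_-+Q)f_j\rangle$ is diagonal. By \eqref{eq:wick}, these projections are therefore independent in the state $\omega_Q$: the expectation of a product of distinct ones is the product of their expectations. The same then holds for the occupation numbers
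\[
e_j:=\begin{cases}\psi^*(f_j)\psi(f_j)&\text{for the sign }+,\\ 1-\psi^*(f_j)\psi(f_j)&\text{for the sign }-.\end{cases}
\]
In both cases $\omega_Q(e_j)=\lambda_j$, and $e_j\Omega=0$ by \eqref{eq:vacuum}. Thus $\prod_{j\le J}(1-e_j)$ is an orthogonal projection whose range contains $\Omega$, and
\[
\omega_Q(\vac)\le\omega_Q\Big(\prod_{j\le J}(1-e_j)\Big)=\prod_{j\le J}(1-\lambda_j)\le\exp\Big(-\sum_{j\le J}\lambda_j\Big).
\]
Letting $J\to\infty$ gives the result.
\end{proof}

\section{The energy in strong external fields}\label{sec:energy}

\subsection{Statements}

Throughout this section, $\nu$ is as in Theorem \ref{th:main}.

\begin{proposition}[Upper Bound]\label{prop:upper}
For every $Z\ge Z_1$,
\[
\boxed{\;E(Z)\le-10^{-3}\,\alpha\Lambda\,(|q|Z)^{5/3}.\;}
\]
\end{proposition}

\begin{proposition}[Lower Bound]\label{prop:lower}
For every $Z>0$ and every $Q\in\cK$,
\[
\boxed{\;\cE^{Z\nu}(Q)\ge-\alpha\Lambda\,(\|\nu\|_{L^1}Z)^{4/3}N(Q)^{1/3}.\;}
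\]
\end{proposition}

Comparing the two bounds for a minimizer and taking cubes gives the following.

\begin{corollary}[Number of Particles]\label{cor:number}
If $Z\ge Z_1$, every minimizer $Q$ satisfies
\[
N(Q)\ge10^{-9}\,|q|^5\|\nu\|_{L^1}^{-4}\,Z=2\kappa Z.
\]
\end{corollary}

Below, $|A|$ denotes the Hilbert-Schmidt norm of a $4\times4$ matrix $A$, so that $|\tr_{\C^4}A|^2\le4|A|^2$.

\subsection{The lower bound}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Write $\rho=\rho_Q$, $N=N(Q)$ and $Y=\|\nu\|_{L^1}Z$. We may assume $N>0$, since otherwise $Q=0$ by \eqref{eq:HS}. Apply the Cauchy-Schwarz inequality in \eqref{eq:density}, integrate over $k$, and use \eqref{eq:HS}. This gives
\begin{equation}\label{eq:L2}
\|\rho\|_{L^2}^2\le\frac{4}{(2\pi)^3}\,\frac{4\pi\Lambda^3}{3}\,\tr Q^2\le\frac{\Lambda^3N}{4\pi}.
\end{equation}
Next, $Z|\widehat\nu(k)|\le b:=(2\pi)^{-3/2}Y$. For $\mu>0$ and $s\in\R$, completing the square in $s$ gives
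\[
\frac{s^2-2bs}{|k|^2}+\frac{s^2}{\mu^2}\ge-\frac{b^2\mu^2}{|k|^2(|k|^2+\mu^2)}.
\]
The integral of the right side over $k\in\R^3$ is $-2\pi^2b^2\mu$. Taking $s=|\widehat\rho(k)|$, integrating and multiplying by $2\pi$, we obtain
\[
\frac12D(\rho,\rho)-ZD(\rho,\nu)+\frac{2\pi}{\mu^2}\|\rho\|_{L^2}^2\ge-\frac{\mu Y^2}{2}.
\]
Since the kinetic energy is non-negative, \eqref{eq:L2} now yields
\[
\cE^{Z\nu}(Q)\ge-\frac\alpha2\Big(\mu Y^2+\frac{\Lambda^3N}{\mu^2}\Big).
\]
It remains to choose $\mu=\Lambda N^{1/3}Y^{-2/3}$.
\end{proof}

\subsection{The upper bound}

Let $\pm$ be the sign of $q$, and let $P:=P^0_\pm$. This operator has a matrix kernel $P(x-y)$, with $P(-x)=P(x)^*$. Put
\[
w(x):=|P(x)|^2,\qquad m:=\frac{\Lambda^3}{3\pi^2},\qquad B_R:=\{x\in\R^3:|x|\le R\}.
\]

\begin{lemma}\label{lem:w}
We have $\int_{\R^3}w=m$. If $\Lambda R\ge4$, then $\int_{B_R}w\ge m/4$.
\end{lemma}

\begin{proof}
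The symbol of $P$ is a projection of rank two for $|p|\le\Lambda$, and it vanishes elsewhere. Plancherel's formula gives the first claim. Taking the trace of the symbol gives $\tr_{\C^4}P(x)=2h(x)$, where
\[
h(x):=\frac1{(2\pi)^3}\int_{|p|\le\Lambda}e^{ip\cdot x}\dd p=\frac{\sin t-t\cos t}{2\pi^2|x|^3},\qquad t=\Lambda|x|.
\]
Hence $w\ge h^2$. Now $\int h^2=m/2$ by Plancherel's formula, and $(\sin t-t\cos t)^2\le1+t^2$. For $\Lambda R\ge4$ we conclude with
\[
\int_{|x|>R}h^2\le\frac1{\pi^3}\Big(\frac1{3R^3}+\frac{\Lambda^2}{R}\Big)\le\frac{49}{64\pi}\,m<\frac m4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Set $n:=|q|Z$ and $R:=7n^{1/3}/\Lambda$. By \eqref{eq:constants}, the assumption $Z\ge Z_1$ implies
\begin{equation}\label{eq:conditions}
\Lambda R\ge4,\qquad \frac\ell R\le\frac1{21},\qquad \sqrt{1+\Lambda^2}\le\frac7{100}\,\frac{\alpha n}{R}.
\end{equation}
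Let $u:=\mathbf 1_{B_R}/\mathrm{vol}(B_R)$, seen as a multiplication operator. Our trial state is
\[
T:=\pm\frac nm\,PuP .
\]
Since $m\,\mathrm{vol}(B_R)=\frac{4}{9\pi}7^3n\ge n$, we have $0\le\pm T\le P$. Moreover, $\tr(PuP)=\|\sqrt u\,P\|_{\gS_2}^2=m$. Thus $T\in\cK$ and $N(T)=n$. The kernel of $PuP$ on the diagonal is $\int P(x-y)u(y)P(x-y)^*\dd y$. Therefore
\[
\rho_T=\pm nf,\qquad\text{where } f:=\frac wm\star u\ \text{ is a probability density.}
\]

The potential of $f$ is $\Phi:=f\star|\cdot|^{-1}=(w/m)\star U$, where $U:=u\star|\cdot|^{-1}$ is the potential of a uniformly charged ball:
\[
U(x)=\frac{3R^2-|x|^2}{2R^3}\quad\text{for }|x|\le R,\qquad U(x)=\frac1{|x|}\quad\text{for }|x|\ge R.
\]
The function $U$ is positive, tends to zero at infinity, and has Lipschitz constant $R^{-2}$. These properties pass to its average $\Phi$, with Lipschitz constant at most $R^{-2}$. Since $U\ge1/R$ on $B_R$, Lemma \ref{lem:w} gives $\max\Phi\ge\Phi(0)\ge1/(4R)$.

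Translating $u$ translates $f$ and $\Phi$, and it preserves $T\in\cK$ and $N(T)=n$. We may therefore assume that
\[
\Phi(0)=\max\Phi\ge\frac1{4R}.
\]
The two Coulomb terms then satisfy
\begin{align}
D(\rho_T,\rho_T)&=n^2\int f\Phi\le n^2\Phi(0),\notag\\
ZD(\rho_T,\nu)&=\pm nZ\int\Phi\nu\ge nZ\Big(|q|\Phi(0)-\frac1{R^2}\int|x||\nu|\Big)=n^2\Big(\Phi(0)-\frac\ell{R^2}\Big).\label{eq:attraction}
\end{align}
The kinetic energy of $T$ is at most $n\sqrt{1+\Lambda^2}$. Using \eqref{eq:conditions}, we arrive at
\begin{align*}
\cE^{Z\nu}(T)&\le n\sqrt{1+\Lambda^2}-\frac{\alpha n^2}{2}\Phi(0)+\frac{\alpha n^2\ell}{R^2}\\
&\le\frac{\alpha n^2}{R}\Big(\frac7{100}-\frac18+\frac1{21}\Big)
=-\frac{31}{29400}\,\alpha\Lambda n^{5/3}\le-10^{-3}\alpha\Lambda n^{5/3}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $Z\ge Z_1$ and let $Q$ be any minimizer. By Proposition \ref{prop:vac} and Corollary \ref{cor:number},
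\[
1-p_Z=\omega_Q(\vac)\le e^{-N(Q)/2}\le e^{-\kappa Z}.
\]
The last assertion follows from $Z\ge Z_1^{1/3}Z^{2/3}$.
\end{proof}

\begin{remark}
The first moment of $\nu$ is only used in \eqref{eq:attraction}. Since $0\le\Phi\le3/(2R)$, we also have $|\Phi(x)-\Phi(0)|\le R^{-1}\min(|x|/R,3/2)$. So $\ell/R$ can be replaced by $|q|^{-1}\int\min(|x|/R,3/2)|\nu|$, which tends to zero as $R\to\infty$ by dominated convergence. Hence \eqref{eq:main} holds for large $Z$, with the same $\kappa$, for every real $\nu\in\cC\cap L^1$ with $q\ne0$.
\end{remark}

\begin{remark}
Let $\cN$ be the number operator on $\cF_0$. The projections $e_j$ in the proof of Proposition \ref{prop:vac} commute with $\cN$, and their sum is at most $\cN$. Thus $2^{-\cN}\le\prod_{j\le J}(1-e_j/2)$, and independence gives $\omega_Q(2^{-\cN})\le e^{-N(Q)/4}$. For a polarized vacuum and $Z\ge Z_1$ it follows that
\[
\omega_Q\big(\mathbf 1_{\{\cN\le k\}}\big)\le2^ke^{-\kappa Z/2}\qquad\text{for all }k\ge0.
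\]
In particular, the probability of having exactly $k$ particles tends to zero for every $k$, as conjectured in \cite[Section 1.2]{Sabin}.
\end{remark}

\appendix

\section{Comparison of the constants}\label{app}

We check that nothing is lost for moderate $Z$: the numerical constants of \cite[Theorem 1]{Sabin} also follow from Propositions \ref{prop:vac} and \ref{prop:upper}, once an omitted factor is restored in the threshold. As in \cite{Sabin}, we rescale $Z$ so that $\|\nu\|_{L^1}=1$.

\emph{The threshold.} The threshold $\tilde Z_1$ of \cite[Section 3.3]{Sabin} is defined by the conditions
\[
|q|Z>0.265\ldots\qquad\text{and}\qquad B_1Z^{-1/3}+B_2Z^{-2/3}<1/2,
\]
where $B_1$ and $B_2$ are explicit sums of positive terms. Keep only the first term of each, and insert the optimal values $a^3=3\sqrt{2\pi}/16$ and $ab=1/4$ of the parameters used there. This gives
\[
B_1\ge1.96\,\frac{\Lambda\ell}{|q|^{1/3}},\qquad B_2\ge107\,\frac{\sqrt{1+\Lambda^2}}{\alpha\Lambda^4|q|^{2/3}}.
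\]
The second term comes from the trace of the trial state, in which the volume $\pi\Lambda^3/6$ of the momentum ball of radius $\Lambda/2$ was left out. With this factor restored, $B_2\ge56\sqrt{1+\Lambda^2}/(\alpha\Lambda|q|^{2/3})$. Comparison with \eqref{eq:constants} then shows that $Z_1\le\tilde Z_1$. For $\Lambda\le1$ this also holds with the formula as printed.

\emph{The exponent.} The exponent in \cite{Sabin} is $0.0941248\ldots\times CZ^{2/3}$, where
\[
C=\frac{\Big(\sqrt{1+A\tilde Z_1^{2/3}}-1\Big)^2}{\tilde Z_1^{2/3}},\qquad A=\frac{c_1\Lambda|q|^{5/3}}{C_\Lambda\|\nu\|_\cC},\qquad c_1=0.001543\ldots
\]
Here $C_\Lambda$ is the constant in the inequality \cite[Lemma 1]{HLS09}
\[
\|\rho_Q\|_\cC\le C_\Lambda\big(\|Q_{++}\|_{\gS_1}+\|Q_{--}\|_{\gS_1}+\|Q_{+-}\|_{\gS_2}+\|Q_{-+}\|_{\gS_2}\big).
\]
By \eqref{eq:HS}, the right side is at most $C_\Lambda(N+\sqrt{2N})$, with $N=N(Q)$.

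Let $Z>\tilde Z_1\ge Z_1$ and let $Q$ be a minimizer. We argue as in \cite{Sabin}. Since $E(Z)\ge-\alpha Z\|\nu\|_\cC\|\rho_Q\|_\cC$ and $10^{-3}>c_1/2$, Proposition \ref{prop:upper} gives $2(N+\sqrt{2N})\ge AZ^{2/3}$. Therefore
\[
2N\ge\Big(\sqrt{1+AZ^{2/3}}-1\Big)^2\ge CZ^{2/3},
\]
because $t\mapsto(\sqrt{1+At}-1)^2/t$ is increasing. Proposition \ref{prop:vac} now yields $p_Z\ge1-e^{-CZ^{2/3}/4}$, which implies the bound of \cite{Sabin} since $1/4>0.0941248\ldots$

\begin{thebibliography}{99}

\bibitem{BBHS} V.~Bach, J.-M.~Barbaroux, B.~Helffer and H.~Siedentop, \emph{On the stability of the relativistic electron-positron field}, Commun. Math. Phys. \textbf{201} (1999), 445--460.

\bibitem{CI} P.~Chaix and D.~Iracane, \emph{From quantum electrodynamics to mean-field theory. I. The Bogoliubov-Dirac-Fock formalism}, J. Phys. B \textbf{22} (1989), 3791--3814.

\bibitem{Dirac} P.~A.~M.~Dirac, \emph{A theory of electrons and protons}, Proc. Roy. Soc. London A \textbf{126} (1930), 360--365.

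\bibitem{GLS} P.~Gravejat, M.~Lewin and \'E.~S\'er\'e, \emph{Ground state and charge renormalization in a nonlinear model of relativistic atoms}, Commun. Math. Phys. \textbf{286} (2009), 179--215.

\bibitem{HLS05} C.~Hainzl, M.~Lewin and \'E.~S\'er\'e, \emph{Existence of a stable polarized vacuum in the Bogoliubov-Dirac-Fock approximation}, Commun. Math. Phys. \textbf{257} (2005), 515--562.

\bibitem{HLS09} C.~Hainzl, M.~Lewin and \'E.~S\'er\'e, \emph{Existence of atoms and molecules in the mean-field approximation of no-photon quantum electrodynamics}, Arch. Ration. Mech. Anal. \textbf{192} (2009), 453--499.

\bibitem{HLSo} C.~Hainzl, M.~Lewin and J.~P.~Solovej, \emph{The mean-field approximation in quantum electrodynamics: the no-photon case}, Comm. Pure Appl. Math. \textbf{60} (2007), 546--596.

\bibitem{HE} W.~Heisenberg and H.~Euler, \emph{Folgerungen aus der Diracschen Theorie des Positrons}, Z. Phys. \textbf{98} (1936), 714--732.

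\bibitem{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag, \emph{Determinantal processes and independence}, Probab. Surv. \textbf{3} (2006), 206--229.

\bibitem{KS} M.~Klaus and G.~Scharf, \emph{The regular external field problem in quantum electrodynamics}, Helv. Phys. Acta \textbf{50} (1977), 779--802.

\bibitem{Lieb} E.~H.~Lieb, \emph{Thomas-Fermi and related theories of atoms and molecules}, Rev. Mod. Phys. \textbf{53} (1981), 603--641.

\bibitem{LS} E.~H.~Lieb and B.~Simon, \emph{The Thomas-Fermi theory of atoms, molecules and solids}, Adv. Math. \textbf{23} (1977), 22--116.

\bibitem{Nenciu} G.~Nenciu, \emph{Existence of the spontaneous pair creation in the external field approximation of Q.E.D.}, Commun. Math. Phys. \textbf{109} (1987), 303--312.

\bibitem{PD} P.~Pickl and D.~D\"urr, \emph{On adiabatic pair creation}, Commun. Math. Phys. \textbf{282} (2008), 161--198.

\bibitem{Sabin} J.~Sabin, \emph{Static electron-positron pair creation in strong fields for a nonlinear Dirac model}, arXiv:1112.2581.

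\bibitem{Sabin2} J.~Sabin, \emph{Charge renormalization and static electron/positron pair production for a nonlinear Dirac model with weak interactions}, arXiv:1211.4815.

\bibitem{Sauter} F.~Sauter, \emph{\"Uber das Verhalten eines Elektrons im homogenen elektrischen Feld nach der relativistischen Theorie Diracs}, Z. Phys. \textbf{69} (1931), 742--764.

\bibitem{Schwinger} J.~Schwinger, \emph{On gauge invariance and vacuum polarization}, Phys. Rev. \textbf{82} (1951), 664--679.

\end{thebibliography}

\end{document}
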